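\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sz}{\operatorname{sz}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{\Large Skolem and Positivity Problems at Every Order\\
for Recurrences with Clustered Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Skolem Problem for linear recurrence sequences (LRS) is open from order
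$5$, and the Positivity Problem for simple LRS is open from order $10$. In both
cases what is missing is an effective bound for sums of many powers of equal
magnitude. We prove such a bound, for any number of terms, when the bases are
clustered. This means that the logarithmic greatest common divisor of the
numbers $\lambda_j/\lambda_0-1$, taken over all places, is at least
$H^{1-\eta}$, where $H$ is a sufficiently large bound on the logarithmic
heights and $\eta>0$ depends only on the order. It follows that, at every fixed
order, the Skolem Problem for clustered recurrences is solvable in polynomial
time. It is also decidable whenever the characteristic roots lie within angle
$\exp(-H^{1-\eta})$ of the real axis. Positivity is decidable when the dominant
roots are simple, lie within that angle of the positive axis, and are slightly
larger in modulus than the other roots. The results are unconditional, and they
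cover multi-parameter families of hard instances at orders $5$ and $10$. The
unrestricted problems remain open.
\end{abstract}

\section{Introduction}

An integer \defemph{linear recurrence sequence (LRS)} of \defemph{order} $k$ is
a sequence of integers $\uu=\langle u_n\rangle_{n=0}^\infty$ obeying a relation
\begin{equation}
\label{rec}
u_{n+k}=a_1u_{n+k-1}+\dots+a_ku_n \qquad (n\ge0),
\end{equation}
with $a_1,\dots,a_k\in\ZZ$ and $a_k\neq0$. We study two decision problems:
\begin{itemize}
\item The \defemph{Skolem Problem}: is $u_n=0$ for some $n$?
\item The \defemph{Positivity Problem}: is $u_n\ge0$ for every $n$?
\end{itemize}
They are the basic reachability and safety questions for a linear dynamical
system, and the decidability of both has been open for decades.

Mignotte, Shorey and Tijdeman~\cite{MST84} and Vereshchagin~\cite{Ver85}
decided the Skolem Problem up to order $4$; see also Bacik~\cite{Bac25}. Their
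method works at any order, provided that at most three characteristic roots
have maximal absolute value at some archimedean place, or at most two do at
some finite place. From order $5$ on, general results rest on
conjectures~\cite{LLN22,BLN22,LOW26}. Ouaknine and Worrell~\cite{OW13} decided
Positivity up to order $5$. They also showed that an algorithm for order $6$
would compute approximation constants of certain transcendental numbers. That
obstacle involves repeated roots. For \emph{simple} LRS, which have none, they
reached order $9$~\cite{OW14a}, and they decided Ultimate Positivity at all
orders~\cite{OW14b}.

The Skolem Problem and Positivity for simple LRS run into the same difficulty.
Baker's theorem gives effective lower bounds for $|c_0\lambda_0^n+\dots+c_d
\lambda_d^n|$ when very few terms are dominant. For longer sums one has the
Subspace Theorem, which does not say from which index its bound holds. The
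recent advances on $\pi$ and on linear forms in logarithms~\cite{OAI26,Chu26}
are likewise ineffective, and do not concern such sums.

We prove an effective bound for sums of any length whose bases are close to one
another, in the archimedean or the $p$-adic sense (Theorem~\ref{gcd}). Let $H$
be the largest logarithmic height of a ratio of characteristic roots, or a
constant $H_0(k)$ if that is larger. Our main results are the following, for an
effectively computable $\eta=\eta(k)>0$.

\begin{itemize}
\item At every fixed order, the Skolem Problem is solvable in polynomial time
for recurrences whose roots are \emph{clustered}, in the sense of
Section~\ref{sec-LRS}. For example, one can decide whether the orbit of a
vector under an integer matrix $A$ meets a hyperplane, whenever $A\equiv
I\pmod M$, $M$ is large, and the entries of $A$ are at most $\exp((\log
M)^{1+\eta})$ in absolute value.
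\item At every order, the Skolem Problem is decidable for recurrences whose
roots all lie within angle $\exp(-H^{1-\eta})$ of the real axis.
\item At every order, Positivity is decidable when the dominant roots are
simple and lie within that angle of the positive real axis, and the other roots
are smaller by a factor of at least $1-\exp(-\sqrt H)$. At fixed order it lies
in the Counting Hierarchy.
\end{itemize}

The first two results allow repeated roots and arbitrary initial values. They
apply, for instance, to the order-$5$ recurrences with roots $1$ and $(a\pm
i)(b\pm i)$, for all large $a$ and all $a<b\le\exp((\log a)^{1+\eta})$. Such a
recurrence typically has four dominant roots at the archimedean place and at
least three at every finite place. We do not settle the unrestricted problems:
clustering is a real restriction, and Section~\ref{future} explains how far it
is from holding in general.

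The closest earlier work is that of Amoroso, Masser and Zannier~\cite{AMZ17},
which followed a special case due to Beukers~\cite{Beu97}. For functions $f_j$
on a fixed curve, they bound the height of the points $P$ at which $\sum
c_jf_j(P)^n=0$. Ostafe and Shparlinski~\cite{OS22} applied this to the Skolem
Problem for one-parameter families. In those results the height of $P$ must be
large compared with that of the curve. Here no curve is given: the roots may
vary in any number of parameters, and we also obtain inequalities, as
Positivity requires.

Our proof shares with~\cite{AMZ17} the combination of Siegel's lemma and
Wronskians. Exploiting a point near the identity goes back to Bombieri's work
on $G$-functions and on $\mathbb G_m$~\cite{Bom81,Bom93}. We also borrow
Steinmetz's device of passing to long products~\cite{Ste86}, the Wronskian
argument of Brownawell and Masser~\cite{BM86}, and Faltings' strategy of
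descending through subvarieties of controlled height~\cite{Fal91}.
Section~\ref{tools} collects the tools. Section~\ref{decidability} states the
main bound and derives the algorithms, and Section~\ref{proof} proves the
bound.

\section{Linear Recurrence Sequences}
\label{sec-LRS}

We refer to~\cite{BOOK,OW13} for the standard facts in this section. The input
to our algorithms is the tuple $(a_1,\dots,a_k,u_0,\dots,u_{k-1})$, of bit
length $||\uu||$. The \defemph{characteristic roots} are the roots of
$x^k-a_1x^{k-1}-\dots-a_k$, and those of largest modulus are
\defemph{dominant}. If $\lambda_0,\dots,\lambda_d$ are the distinct roots, then
\begin{equation}
\label{exppoly}
u_n=\sum_{j=0}^d P_j(n)\lambda_j^n .
\end{equation}
Here $\deg P_j$ is less than the multiplicity of $\lambda_j$, and the
coefficients of $P_j$ lie in the splitting field, whose degree is at most $k!$.
For fixed $k$ all these numbers can be computed in polynomial time, and their
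logarithmic heights are polynomial in $||\uu||$.

Let $K$ be a number field containing the numbers under discussion. For each
place $v$ of $K$, let $|\cdot|_v$ extend one of the usual absolute values on
$\QQ$, and put $w_v=[K_v:\QQ_v]/[K:\QQ]$. Then $\sum_{v\mid\infty}w_v=1$, and
the product formula reads $\sum_vw_v\log|\alpha|_v=0$ for $\alpha\neq0$. The
\defemph{height} of $\alpha$ is $h(\alpha)=\sum_vw_v\log^+|\alpha|_v$. Weighted
sums over places do not change when $K$ is enlarged, and we enlarge it freely.

For a tuple $\xi=(\xi_1,\dots,\xi_d)\ne(1,\dots,1)$, put
\[
\delta_v=\max_j|\xi_j-1|_v,\qquad g_v=\log^+\frac1{\delta_v},\qquad
g(\xi)=\sum_vw_vg_v .
\]
For rational integers, $g(\xi)=\log\gcd(\xi_1-1,\dots,\xi_d-1)$. In general
$g(\xi)$ also records archimedean proximity to $1$.

Constants $\eta=\eta(k)>0$ and $H_0=H_0(k)$ will be fixed in
Section~\ref{decidability}. For a recurrence of order $k$ we write
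\[
H=\max\Big\{H_0,\ \max_{i,j}h(\lambda_i/\lambda_j)\Big\}.
\]
The recurrence is \defemph{clustered} if $d=0$ or if, for some numbering of the
roots,
\[
g(\lambda_1/\lambda_0,\dots,\lambda_d/\lambda_0)\ge H^{1-\eta}.
\]

\section{Mathematical Tools}
\label{tools}

For a non-zero tuple $c$, put $|c|_v=\max_j|c_j|_v$ and
$h(c)=\sum_vw_v\log|c|_v$. This projective height is non-negative and invariant
under scaling. The height of a polynomial is that of its tuple of coefficients.

The \defemph{norm} $\|P\|_v$ of a polynomial is the sum of the absolute values
of its coefficients if $v$ is infinite, and their maximum if $v$ is finite. It
is submultiplicative. The \defemph{size} of a finite family $\mathcal P$ of
polynomials or numbers is
\[
\sz(\mathcal P)=\sum_vw_v\log^+\max_{P\in\mathcal P}\|P\|_v .
\]
We have $h(P)\le\sz(P)$. Conversely, if some coefficient in the family equals
$1$, then the size exceeds the height of the tuple of all coefficients by at
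most the logarithm of their number. An $m\times m$ determinant with entries in
$\mathcal P$ has size at most $m\sz(\mathcal P)+\log m!$.

We use three known results. The first is the absolute form of Siegel's lemma.
It follows from Zhang's theorem~\cite{Zha95}, in the form
of~\cite[Lemme~4.7]{DP99}, together with Hadamard's inequality.

\begin{theorem}
\label{siegel}
A system of $M$ homogeneous linear equations in $N>M\ge1$ unknowns, whose
coefficients form a family $a$ of algebraic numbers, has a non-zero solution
$x\in\Qb^N$ with
\[
h(x)\le\frac M{N-M}\big(\sz(a)+\log N\big)+\log N .
\]
\end{theorem}

\begin{proposition}[{Gelfond; see \cite[Thm.~1.6.13]{BG06}}]
\label{gelfond}
If $P=P_1\cdots P_r$ is a non-zero polynomial of degree at most $N$ in $e$
variables, then $|h(P)-\sum_ih(P_i)|\le eN$.
\end{proposition}

\begin{proposition}[{See \cite{BD10}}]
\label{wronski}
If $\varphi_1,\dots,\varphi_m\in\Qb[[s_1,\dots,s_e]]$ are linearly independent
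over $\Qb$, then there are partial derivatives
$\partial^{\kappa_1},\dots,\partial^{\kappa_m}$, of order less than $m$, with
$\det(\partial^{\kappa_i}\varphi_j)\ne0$.
\end{proposition}

A \defemph{shear} is a change of variables $t_i\mapsto t_i+\zeta_it_e$ $(i<e)$
in which the $\zeta_i$ are roots of unity. It multiplies the norm of a
polynomial of degree $N$ by at most $2^N$ at infinite places, and does not
increase it at finite places. Tuples of roots of unity are Zariski dense. So,
given finitely many non-zero polynomials in $t_1,\dots,t_e$, some shear makes
the degree of each in $t_e$ equal to its total degree.

The next lemma trades high multiplicity for low degree. It is an elementary
substitute for Faltings' product theorem with one factor.

\begin{lemma}
\label{mult}
Let $N,\ell\ge1$ and $S\ge2$. Suppose that $F\in\Qb[t_1,\dots,t_e]$ is
non-zero, has degree at most $N$ and height at most $N\ell$, and vanishes to
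order at least $N/S$ at $p\in\Qb^e$. Then some non-zero polynomial of degree at
most $S^{O(1)}$ and height at most $S^{O(1)}\ell$ vanishes at $p$. The implied
constants are effective and depend only on $e$.
\end{lemma}

\begin{proof}
Discard the irreducible factors of $F$ that do not vanish at $p$. By
Proposition~\ref{gelfond} the height remains $O(N\ell)$. Write $F=\prod
F_i^{a_i}$ with the $F_i$ irreducible and pairwise coprime. If some $a_i\ge
N/(2S)$, then $F_i$ has degree at most $2S$ and height $O(S\ell)$, and we are
done. This is always the case when $e=1$.

Otherwise put $a=\max a_i<N/(2S)$. For each $i$, some derivative of $F$ of
order at most $a$ is not divisible by $F_i$. Hence we can choose roots of unity
$\zeta_\kappa$ such that
\[
F'=\sum_{|\kappa|\le a}\zeta_\kappa\,\partial^\kappa F/\kappa!
\]
is coprime to $F$. It has degree at most $N$, height $O(N\ell)$, and order at
least $N/(2S)$ at $p$. After a shear, both $F$ and $F'$ have degree in $t_e$
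equal to their total degree. Their resultant with respect to $t_e$ is then a
non-zero polynomial in $e-1$ variables, of degree at most $N^2$ and height
$O(N^2\ell)$.

The order of this resultant at the projection of $p$ is at least $N^2/(2S^2)$.
To see this, restrict it to a general line through that projection. Its order
there is at least the intersection number at $p$ of two plane curves, which is
at least the product of their multiplicities. Now apply induction on $e$ and
undo the shear.
\end{proof}

\section{Decidability and Complexity}
\label{decidability}

For every $k$ there are effectively computable $\eta(k)>0$ and $H_0(k)$ for
which the next three theorems hold. They concern integer LRS of order $k$.

\begin{theorem}
\label{thm-cluster}
For fixed $k$, the Skolem Problem for LRS given by clustered recurrences is
solvable in polynomial time.
\end{theorem}

\begin{theorem}
\label{thm-real}
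The Skolem Problem is decidable for LRS whose characteristic roots all lie
within angle $\exp(-H^{1-\eta})$ of the real axis.
\end{theorem}

\begin{theorem}
\label{thm-pos}
Consider LRS given by their minimal recurrence, with dominant roots of modulus
$\rho$, such that
\begin{enumerate}
\item the dominant roots are simple and lie within angle $\exp(-H^{1-\eta})$ of
the positive real axis, and
\item every other root has modulus at most $(1-\exp(-\sqrt H))\rho$.
\end{enumerate}
For these LRS, Positivity is decidable. For fixed $k$ it lies in
$\mathrm{coNP}^{\mathrm{PosSLP}}$, and hence in the Counting Hierarchy.
\end{theorem}

All three rest on the following inequality, which is proved in
Section~\ref{proof}. One can read it as a bound for the greatest common divisor
of $(\xi_1-1)^T,\dots,(\xi_d-1)^T$ and a sum of $n$th powers.

\begin{theorem}
\label{gcd}
For each $d\ge1$ there is an effectively computable $C=C(d)\ge2$ with the
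following property. Let $\xi_0=1,\xi_1,\dots,\xi_d$ be distinct non-zero
algebraic numbers of height at most $H$, and let $c=(c_0,\dots,c_d)$ be a
non-zero algebraic tuple. Let $R\ge2$ be real, and let $n$ and $T$ be positive
integers with
\[
R^C\le T\le\frac n{R^C}\qquad\text{and}\qquad
H\ge R^C\Big(\log\frac nT+\frac{h(c)}T\Big).
\]
Put $U=\sum_{j=0}^dc_j\xi_j^n$ and $\mu_v=\log^+(|c|_v/|U|_v)\in[0,\infty]$.
Then
\[
\sum_vw_v\min\{Tg_v,\ \mu_v\}<\frac{TH}R .
\]
\end{theorem}

In Theorem~\ref{gcd} and its corollary, $H$ is any upper bound for the heights.
Some of the $c_j$ may vanish, and no assumption is made about subsums or
multiplicative independence.

\medskip\noindent
\textbf{High-Level Synopsis.} If $U=0$, then every $\mu_v$ is infinite and the
theorem says that $g(\xi)<H/R$. So a clustered recurrence has no large zeros,
apart from common roots of the $P_j$. Keeping only one archimedean place gives
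instead a lower bound for $|U|$. The bound decays slowly enough to outweigh the
smaller characteristic roots, and this yields Theorems~\ref{thm-real}
and~\ref{thm-pos}.

\begin{corollary}
\label{growth}
Let $\xi$, $c$ and $H$ be as in Theorem~\ref{gcd}, with all $\xi_j$ and $c_j$
in a subfield of $\CC$ of degree at most $\nu$. Suppose that $R\ge2$ and
$0<\varepsilon\le1$ satisfy
\[
\max_j|\xi_j-1|\le\exp(-\nu H/R),\qquad
H\ge R^C\big(1+\log(4\nu H/\varepsilon)\big).
\]
Then, for all $n\ge4\nu HR^C(1+h(c))/\varepsilon$,
\[
\Big|\sum_jc_j\xi_j^n\Big|\ge\exp(-\varepsilon n)\max_j|c_j| .
\]
\end{corollary}

\begin{proof}
Take $T=\lfloor\varepsilon n/(2\nu H)\rfloor$. Then $T\ge\varepsilon n/(4\nu
H)\ge R^C(1+h(c))$ and $T\le n/H\le n/R^C$, so Theorem~\ref{gcd} applies. Let
$v$ be the place of the subfield given by its inclusion in $\CC$. We have
$w_v\ge1/\nu$, so $w_vTg_v\ge TH/R$. The theorem therefore forces $\mu_v<Tg_v$.
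Finally $g_v\le\nu\,h(\xi_1-1)\le2\nu H$, whence $\mu_v<\varepsilon n$.
\end{proof}

From now on $C$ denotes the largest of $2$ and the $C(d)$ with $d<k$. We put
$\nu=k!$ and $\eta=(2C)^{-k}/4$, and take $H_0$ large enough for the
inequalities below.

\subsection{Clustered Roots.}

We prove Theorem~\ref{thm-cluster}. The indices at which all the $P_j$
in~(\ref{exppoly}) vanish are zeros of $\uu$, and we can test in polynomial
time whether there is one. This settles the case $d=0$.

Suppose that $d\ge1$. For any other index $n\ge1$, put
$c=(P_0(n),\dots,P_d(n))$ and $\xi_j=\lambda_j/\lambda_0$. Then $h(c)\le
E+k\log n$, where $E$ is polynomial in $||\uu||$. Take $R=H^\eta\ge2$ and
$T=\lfloor n/R^C\rfloor$, and note that $R^C\le H^{1/4}$. Once $n$ exceeds a
computable bound $N=O((H+E)^2)$, we have $T\ge R^C$ and $T\ge h(c)$. Hence
\[
\log\frac nT+\frac{h(c)}T\le\log(2H^{1/4})+1\le\frac H{R^C}.
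\]
If $u_n=0$, Theorem~\ref{gcd} gives $g(\xi)<H^{1-\eta}$, contrary to
hypothesis. It remains to compute $u_0,\dots,u_N$, which takes polynomial time.
\qed

\begin{corollary}
For each $k$ there is a computable $M_0$ such that the following problem is
solvable in polynomial time. The input consists of vectors $\vec p,\vec
q\in\ZZ^k$ and a matrix $A\in\ZZ^{k\times k}$. We assume that $A\equiv aI\pmod
M$ for some $M\ge M_0$ and some $a$ coprime to $M$, and that the entries of $A$
are at most $\exp((\log M)^{1+\eta})$ in absolute value. The question is
whether $\vec p^{\,T}A^n\vec q=0$ for some $n$.
\end{corollary}

\begin{proof}
Each eigenvalue has the form $a+M\beta$ with $\beta$ an algebraic integer. So
$\delta_v\le|M|_v$ at the places dividing $M$, and $g(\xi)\ge\log M$. Also
$H=O((\log M)^{1+\eta})$, so $H^{1-\eta}\le\log M$ for large $M$. Thus the
recurrence given by the characteristic polynomial of $A$ is clustered.
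\end{proof}

\subsection{Nearly Real Roots.}

We prove Theorem~\ref{thm-real}, treating $\langle u_{2n}\rangle$ and $\langle
u_{2n+1}\rangle$ separately. Each is either identically zero or of the form
$\sum_jQ_j(n)\alpha_j^n$, with non-zero polynomials $Q_j$ and distinct
$\alpha_j$ that are squares of characteristic roots. The $\alpha_j$ lie within
angle $2\exp(-H^{1-\eta})$ of the positive axis, and their ratios have height
at most $2H$. Let $\alpha_0$ have maximal modulus.

For $0\le i\le k$ put $\eta_i=(2C)^i\eta$ and $G_i=H^{1-\eta_i}$. At most $k-1$
of the numbers $1-|\alpha_j/\alpha_0|$ are non-zero. So for some $i<k$ the
interval $(\exp(-G_i),\exp(-G_{i+1})]$ contains none of them. Let $J$ be the
set of $j$ with $1-|\alpha_j/\alpha_0|\le\exp(-G_i)$, and put
$\varepsilon=\exp(-G_{i+1})/2$. Then
\[
\Big|\frac{\alpha_j}{\alpha_0}-1\Big|\le5\exp(-G_i)\le\exp(-G_i/2)\quad(j\in J),
\qquad
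\Big|\frac{\alpha_j}{\alpha_0}\Big|\le1-2\varepsilon\quad(j\notin J).
\]
If $|J|\ge2$, apply Corollary~\ref{growth} with height bound $2H$ and $R=4\nu
H^{\eta_i}$. Its second hypothesis holds for large $H_0$, because
$R^CG_{i+1}=O(H^{1-C\eta_i})$ and $R^C=O(H^{1/8})$. The tuple $(Q_j(n))_{j\in
J}$ has height $O(\log n)$. Hence, beyond a computable index,
\[
\Big|\sum_{j\in J}Q_j(n)\alpha_j^n\Big|\ge
|Q_0(n)|\,|\alpha_0|^n\exp(-\varepsilon n).
\]
This is trivially true if $J=\{0\}$. The other terms sum to
$O(n^k|\alpha_0|^n\exp(-2\varepsilon n))$, with a computable constant. So the
zeros have a computable upper bound. \qed

\subsection{Positivity.}

We prove Theorem~\ref{thm-pos}. Renumber so that $\lambda_0,\dots,\lambda_d$
are the dominant roots, and put $\varepsilon=\exp(-\sqrt H)/2$. Then
\[
\frac{u_n}{\rho^n}=x_n+r_n,\qquad x_n=\sum_{j=0}^dc_j(\lambda_j/\rho)^n,
\]
where $x_n$ is real and the $c_j$ are non-zero. For $n\ge1$ we have
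$|r_n|\le2^{||\uu||^{O(1)}}n^k\exp(-2\varepsilon n)$.

If $d\ge1$, apply Corollary~\ref{growth} to $\xi_j=\lambda_j/\lambda_0$ with
$R=2\nu H^\eta$. This gives $|x_n|\ge|c_0|\exp(-\varepsilon n)$ beyond an
explicit index, and the same inequality is trivial if $d=0$. So we can compute
$N=2^{||\uu||^{O(1)}}$ such that $|x_n|>|r_n|$ for all $n\ge N$. From $N$ on,
$u_n$ and $x_n$ have the same non-zero sign.

The rest follows the procedure of~\cite{OW13}. The closure of
$\{((\lambda_j/\rho)^n)_j:n\ge N\}$ is a compact group, which does not depend
on $N$ and is defined by the multiplicative relations among the
$\lambda_j/\rho$. So $x_n\ge0$ for all $n\ge N$ if and only if $\sum c_jz_j\ge0$
on that group. This is a sentence in the theory of the reals, and for fixed $k$
it can be constructed and decided in polynomial time~\cite[Secs.~3
and~4.3]{OW13}. If it is false, then $\uu$ is not positive. If it is true, then
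$\uu$ fails to be positive exactly when $u_n<0$ for some $n<N$. We guess $n$
and test the sign of $u_n$ by repeated squaring, with a $\mathrm{PosSLP}$
oracle. That problem lies in the Counting Hierarchy~\cite{ABK09}. \qed

\medskip\noindent
\textbf{Examples.} For integers $0<a<b$, put $L=(a^2+1)(b^2+1)$ and
\[
p(x)=\big(x^2-2(ab-1)x+L\big)\big(x^2-2(ab+1)x+L\big).
\]
Its roots $(a\pm i)(b\pm i)$ have equal modulus and lie within angle $2/a$ of
the positive axis. If $a$ and $b$ are even and $\gcd(a^2+1,b^2+1)=1$, then
$(x-1)p(x)$ has at least three roots of maximal absolute value at every finite
place. It is therefore outside the scope of~\cite{MST84,Ver85}. Yet
Theorem~\ref{thm-real} applies as soon as $a$ is large and $\log b\le(\log
a)^{1+\eta}$, since $H=O(\log b)$. In the same range, if $\langle y_n\rangle$
has minimal polynomial $p$, then $\langle y_n^2-1\rangle$ is a simple LRS of
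order $10$ to which Theorem~\ref{thm-pos} applies.

\section{An Effective GCD Bound}
\label{proof}

This section proves Theorem~\ref{gcd}. We assume its hypotheses and suppose,
for a contradiction, that
\begin{equation}
\label{contra}
\sum_vw_v\min\{Tg_v,\mu_v\}\ge\frac{TH}R .
\end{equation}

\medskip\noindent
\textbf{High-Level Synopsis.} We trap $\xi$ in varieties of decreasing
dimension, whose degrees and heights are much smaller than $H$. Suppose that
$\xi$ lies on such a variety $V$. We build a function $\Phi=\sum_\gamma
A_\gamma(y)(\xi/y)^{nb(\gamma)}$ on $V$, where the $A_\gamma$ are polynomials
of degree about $T/R$. It is the sum of a multiple of $U$ and of terms that are
small to order $T$ near $y=(1,\dots,1)$. By~(\ref{contra}) and the product
formula, $\Phi$ vanishes to high order at $\xi$.

The high-order vanishing passes to a Wronskian of the summands. The Wronskian
no longer involves $\xi$ in its coefficients, and the $n$th powers factor out
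of it. What remains is a polynomial of small height with a point of high
multiplicity at $\xi$. Lemma~\ref{mult} turns it into one more equation of low
degree for $\xi$. After $d$ rounds $\xi$ itself has small height, and a point
of small height cannot be so close to $(1,\dots,1)$.

\medskip
Scale $c$ so that one of its entries is $1$, and put
\[
\ell=\log\frac nT+\frac{h(c)}T\ge1 .
\]
Implied constants in this section are effective and depend only on $d$, never
on $C$. The letter $Q$ denotes a number with $R\le Q\le R^{O(1)}$. As $Q\ge2$,
constant factors can be absorbed into $Q^{O(1)}$. We shall use a bounded number
of inequalities of the forms
\begin{equation}
\label{room}
Q^{O(1)}\le T,\qquad Q^{O(1)}T<n,\qquad Q^{O(1)}\ell<H/R .
\end{equation}
They all follow from the hypotheses if $C$ is large enough, and this determines
$C$.

\begin{lemma}
\label{liouville}
We have $H/R\le g(\xi)\le2H$. If $b\in\ZZ^d$ has entries of absolute value at
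most $B\le Q^{O(1)}$, and $\xi^b\ne1$, then $h(\xi^b)\ge H/(2R)$.
\end{lemma}

\begin{proof}
The lower bound on $g(\xi)$ follows from~(\ref{contra}). The upper bound holds
because $g(\xi)\le h(\xi_1-1)$.

At a finite place with $\delta_v<1$ we have $|\xi^b-1|_v\le\delta_v$. At an
infinite place with $\delta_v\le1/(4dB)$ we have $|\xi^b-1|_v\le4dB\delta_v$.
Therefore
\[
h(\xi^b)+\log2\ge\sum_vw_v\log^+\frac1{|\xi^b-1|_v}\ge g(\xi)-\log(4dB),
\]
and~(\ref{room}) completes the proof.
\end{proof}

\subsection{Charts.}

Let $y=(y_1,\dots,y_d)$ be the coordinates of the space containing $\xi$. A
\defemph{chart} of dimension $e$ and complexity $Q$ consists of:
\begin{itemize}
\item coordinates $t=(t_1,\dots,t_d)$, obtained from $(y_1-1,\dots,y_d-1)$ by
at most $d-e$ shears; we write $\tau$ for the point $\xi$ in these coordinates;
\item for each $e<j\le d$, a polynomial $f_j\in\Qb[t_1,\dots,t_j]$ that is
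monic in $t_j$, has degree in $t_j$ equal to its total degree, and satisfies
\[
\deg f_j\le Q,\qquad\sz(f_j)\le Q\ell,\qquad
f_j(\tau)=0,\qquad\frac{\partial f_j}{\partial t_j}(\tau)\ne0 .
\]
\end{itemize}
Write $t'=(t_1,\dots,t_e)$ and $\tau'=(\tau_1,\dots,\tau_e)$. We record four
properties of a chart.

\emph{(P1)} The $t_i$ are linear forms in the $y_j-1$, and conversely. These
forms have norm at most $2^d$ at infinite places and at most $1$ at finite
places. In particular, $\sum_vw_v\log^+|\tau|_v\le2dH$.

\emph{(P2)} Call a polynomial \emph{reduced} if its degree in $t_j$ is less
than $\deg f_j$ for all $j>e$. Dividing a polynomial $P$ by
$f_d,\dots,f_{e+1}$ in turn gives its unique reduced form $\red P$. The total
degree does not increase, and
\[
\|\red P\|_v\le\|P\|_v\prod_j\|f_j\|_v^{\deg P}.
\]
The algebra $\mathcal A=\Qb[t]/(f_{e+1},\dots,f_d)$ is free over $\Qb[t']$, of
rank $\Pi=\prod_j\deg f_j\le Q^d$.

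\emph{(P3)} At a common zero of the $f_j$ we have
$|t_j|_v\le\|f_j\|_v\max\{1,|t_1|_v,\dots,|t_{j-1}|_v\}$, since otherwise the
leading term of $f_j$ would dominate. So if $t_1,\dots,t_e$ are roots of unity,
then every $y_j$ has height at most $Q^{O(1)}\ell$.

\emph{(P4)} By the Jacobian criterion, exactly one irreducible component $V$ of
the zero set of the $f_j$ passes through $\tau$. It has dimension $e$, and
$s=t'-\tau'$ is a system of local coordinates on $V$ at $\tau$. Regular
functions on $V$ therefore embed in $\Qb[[s]]$. The projection of $V$ to
$t'$-space is finite and surjective.

\begin{proposition}
\label{descent}
If there is a chart of dimension $e\ge1$ and complexity $Q$, then there is one
of dimension $e-1$ and complexity $Q^{O(1)}$.
\end{proposition}

This implies Theorem~\ref{gcd}. The coordinates $t_j=y_j-1$, with no equations,
form a chart of dimension $d$ and complexity $R$. After $d$ applications of the
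proposition we have a chart of dimension $0$ and complexity $Q=R^{O(1)}$. By
(P3), $h(\xi_1)\le Q^{O(1)}\ell$. This contradicts Lemma~\ref{liouville}
and~(\ref{room}).

In the rest of the section we fix a chart of dimension $e\ge1$ and prove
Proposition~\ref{descent}.

\subsection{The Auxiliary Polynomials.}

Put $D=\lfloor T/(8dR)\rfloor\ge1$. Let $N_D=\binom{D+e}e$ be the number of
monomials in $t'$ of degree at most $D$. Let $N_T=\Pi\binom{T-1+e}e$ be the
number of reduced monomials whose degree in $t'$ is less than $T$. Then
\[
2\le\Lambda:=2N_T/N_D\le2\Pi(T/D)^e\le Q^{O(1)} .
\]

Let $\Sigma_B$ be the set of products of $B$ elements of
$\{\xi_0,\dots,\xi_d\}$. These sets increase with $B$, and
$|\Sigma_B|\le(B+1)^d$. If $|\Sigma_{B-1}|<(1-1/\Lambda)|\Sigma_B|$ for all
$1\le B\le B_0$, then $\exp(B_0/\Lambda)\le(B_0+1)^d$. This is false for some
$B_0=O(\Lambda^2)$. We may therefore fix $1\le B\le Q^{O(1)}$ such that
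\begin{equation}
\label{steinmetz}
m:=|\Sigma_B|\le Q^{O(1)}\qquad\text{and}\qquad
m-|\Sigma_{B-1}|\le m/\Lambda .
\end{equation}
Below, $\gamma$ ranges over $\Sigma_B$ and $\beta$ over $\Sigma_{B-1}$. For
each $\gamma$ fix $b(\gamma)\in\NN^d$, with entries summing to at most $B$,
such that $\gamma=\xi^{b(\gamma)}$.

\begin{lemma}
\label{indep}
Suppose that numbers $q_\beta$ satisfy $\sum_{\beta\xi_j=\gamma}c_jq_\beta=0$
for every $\gamma$, where the sum is over pairs $(\beta,j)$. Then all $q_\beta$
are zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{liouville}, no quotient of two distinct elements of $\Sigma_B$ is
a root of unity. So $\Sigma_B$ embeds in the group generated by the $\xi_j$
modulo torsion. Give this free abelian group a translation-invariant total
order. If some $q_\beta\neq0$, take the largest such $\beta$ and the largest
$\xi_j$ with $c_j\ne0$. The sum for $\gamma=\beta\xi_j$ then has exactly one
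non-zero term.
\end{proof}

Let $E_\gamma$ be the Taylor polynomial of $y^{-nb(\gamma)}$ at
$y=(1,\dots,1)$, made up of the terms of degree less than $T$. Put
$\theta=T/(2nB)\le1/2$. The Taylor coefficients $\epsilon_\kappa$ of
$y^{-nb(\gamma)}$ are integers, and
\begin{equation}
\label{binomial}
\sum_\kappa|\epsilon_\kappa|\,\theta^{|\kappa|}\le(1-\theta)^{-nB}\le\exp T .
\end{equation}
Since $\log(1/\theta)\le\ell+\log(2B)$, properties (P1) and (P2) show that the
family of the $\red E_\gamma$ has size at most $Q^{O(1)}T\ell$.

We look for polynomials $A_\gamma\in\Qb[t']$ of degree at most $D$, and reduced
polynomials $G_\beta$ of degree less than $T$ in $t'$, such that each
\[
Z_\gamma:=A_\gamma\red E_\gamma-\sum_{\beta\xi_j=\gamma}c_jG_\beta
\]
has no term of degree less than $T$ in $t'$. This is a system of $mN_T$ linear
equations in $mN_D+|\Sigma_{B-1}|N_T$ unknowns. By~(\ref{steinmetz}), the
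unknowns outnumber the equations by at least $mN_D/2$. So the ratio $M/(N-M)$
in Theorem~\ref{siegel} is at most $\Lambda$. The coefficients of the system
have size at most $Q^{O(1)}T\ell$, as $\sz(c)=h(c)\le T\ell$.

We obtain a non-zero solution, which we scale so that one coefficient is $1$.
Then
\begin{equation}
\label{aux}
\sz\big(\{A_\gamma,G_\beta,Z_\gamma\}\big)\le Q^{O(1)}T\ell ,
\end{equation}
and all these polynomials have degree at most $2T$. The $A_\gamma$ are not all
zero. Otherwise every $Z_\gamma$ would vanish, and Lemma~\ref{indep}, applied
to each coefficient, would make the $G_\beta$ zero as well.

Define the following rational functions on $V$, which are regular at $\tau$:
\[
\varphi_\gamma=A_\gamma\,y^{-nb(\gamma)},\qquad
\Phi=\sum_\gamma\gamma^n\varphi_\gamma
=\sum_\gamma A_\gamma\,(\xi/y)^{nb(\gamma)} .
\]
From the definitions of $Z_\gamma$ and $U$ we get, on $V$,
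\begin{equation}
\label{identity}
\Phi=\sum_\gamma\gamma^nA_\gamma\big(y^{-nb(\gamma)}-E_\gamma\big)
+\sum_\gamma\gamma^nZ_\gamma+U\sum_\beta\beta^nG_\beta .
\end{equation}

\subsection{Vanishing to High Order.}

\begin{lemma}
\label{vanishing}
The function $\Phi$ vanishes at $\tau$ to order at least $T/Q^{O(1)}$.
\end{lemma}

\begin{proof}
Enlarge $K$ to contain all coefficients. For a series $F=\sum F_\kappa
s^\kappa\in K_v[[s]]$ and $r>0$, let $\|F\|_{v,r}$ be the sum of the numbers
$|F_\kappa|_vr^{|\kappa|}$ if $v$ is infinite, and their supremum if $v$ is
finite. The series of finite norm form a Banach algebra.

\emph{Choice of radii.} Write $t=\tau+z(s)$ on $V$. The series $z$ is
determined by $z_i=s_i$ for $i\le e$ and $f_j(\tau+z)=0$ for $j>e$. The linear
part of this system is triangular and invertible. Inverting it gives an
equation
\[
z=L(s)+\Psi(z),
\]
where the components of $L$ are linear forms and those of $\Psi$ are
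polynomials with no terms of degree less than $2$. Let $a_v$ be the largest of
$1$ and the norms of these components. By (P1) and Cramer's rule,
$\sum_vw_v\log a_v\le Q^{O(1)}H$.

Iterating the equation from $z=0$ converges to $z(s)$ coefficientwise. By
induction on the iterates, $\|z_i\|_{v,r}\le2a_vr$ if $v$ is infinite and
$r\le1/(4a_v^2)$. Similarly, $\|z_i\|_{v,r}\le a_vr$ if $v$ is finite and
$r\le1/a_v^2$.

Put $\theta_v=\theta$ and $k_v=2^{d+2}$ at infinite places, and
$\theta_v=k_v=1$ at finite places. Let
\[
r_v=\frac{\min\{1,\ \delta_v,\ \theta_v\min_j|\xi_j|_v\}}{k_va_v^2},
\]
and abbreviate $\|\cdot\|_{v,r_v}$ to $\|\cdot\|$. By (P1) and
Lemma~\ref{liouville},
\begin{equation}
\label{radii}
\|y_j-\xi_j\|\le\min\{\delta_v,\ \theta_v|\xi_j|_v\},\qquad
\sum_vw_v\log\frac1{r_v}\le Q^{O(1)}H .
\end{equation}

\emph{Local estimates.} We claim that at every place
\begin{equation}
\label{local}
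\log\|\Phi\|\le D\log^+|\tau|_v+\omega_v-\min\{Tg_v,\mu_v\},
\end{equation}
where $\omega_v\ge0$ and $\sum_vw_v\omega_v\le Q^{O(1)}T\ell$. For $\omega_v$
we take twice the $\log^+$ of the largest norm of the $A_\gamma$, $G_\beta$,
$Z_\gamma$ and $c_j$, plus a term $O(T\log(2/\theta)+\log m)$ at infinite
places. The bound on the sum then follows from~(\ref{aux}).

By~(\ref{radii}), the series $(\xi/y)^{nb(\gamma)}$ has norm at most
$(1-\theta)^{-nB}\le\exp T$ at infinite places, and at most $1$ at finite
places. Also, $\|\tau_i+s_i\|$ is at most $2\max\{1,|\tau|_v\}$ and
$\max\{1,|\tau|_v\}$ respectively. The definition of $\Phi$ therefore
gives~(\ref{local}) in each of the following cases:
\begin{itemize}
\item $\mu_v=0$;
\item $v$ is finite and $\delta_v\ge1$, so that $g_v=0$;
\item $v$ is infinite and $\delta_v\ge\theta/2$, so that
$Tg_v\le T\log(2/\theta)$.
\end{itemize}

In the remaining cases we use~(\ref{identity}), together with
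$|U|_v=|c|_v\exp(-\mu_v)$. Suppose first that $v$ is infinite and
$\delta_v<\theta/2$. Then $\|y_j-1\|\le2\delta_v<\theta$ and
$\|t_i\|\le2^{d+1}\delta_v$. Moreover $|\gamma^n|_v$ and $|\beta^n|_v$ are at
most $(1+\delta_v)^{nB}\le\exp T$. By~(\ref{binomial}),
\[
\|y^{-nb(\gamma)}-E_\gamma\|\le(2\delta_v/\theta)^T\exp T .
\]
Every term of $Z_\gamma$ has degree between $T$ and $2T$, so its expansion in
$s$ has norm at most $\|Z_\gamma\|_v\,2^{2(d+1)T}\delta_v^T$. The expansions of
$A_\gamma$ and $G_\beta$ have norm at most $2^{2(d+1)T}$ times their norms as
polynomials. So the first two sums in~(\ref{identity}) carry a factor
$\delta_v^T=\exp(-Tg_v)$, and the last term carries a factor $\exp(-\mu_v)$.
This gives~(\ref{local}).

Suppose finally that $v$ is finite and $\delta_v<1$. Then $\|y_j-1\|$ and
$\|t_i\|$ are at most $\delta_v$, and all $\gamma$ and $\beta$ are units. The
$\epsilon_\kappa$ are integers, so
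$\|y^{-nb(\gamma)}-E_\gamma\|\le\delta_v^T$. The same estimates now hold
without the numerical factors, and the claim is proved.

\emph{The product formula.} Let $\Phi_\kappa$ be a non-zero coefficient of
$\Phi$. Then $|\Phi_\kappa|_v\le\|\Phi\|\,r_v^{-|\kappa|}$. Summing logarithms
over all places, and using (P1), (\ref{contra}), (\ref{radii})
and~(\ref{local}), we get
\[
0\le|\kappa|\,Q^{O(1)}H+2dHD+Q^{O(1)}T\ell-\frac{TH}R .
\]
Each of the two middle terms is at most $TH/(4R)$, by the choice of $D$ and
by~(\ref{room}). Hence $|\kappa|\ge T/Q^{O(1)}$.
\end{proof}

\subsection{A Non-Zero Wronskian.}

The derivations $\partial_i=\partial/\partial s_i$, for $i\le e$, act on the
function field of $V$. Put
\[
\dd_i=y_1\cdots y_d\,\Big(\prod_{j>e}\frac{\partial f_j}{\partial t_j}\Big)\,
\partial_i .
\]
Differentiate the equations $f_j=0$ and solve the resulting triangular system.
This expresses every $\dd_it_j$ and every $(\dd_iy_j)/y_j$ as a polynomial in
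$t$, of degree at most $Q^{O(1)}$ and size at most $Q^{O(1)}\ell$. Note also
that $\log n\le\ell+T$. So, for each word $\mathfrak w$ of length at most $m$
in the $\dd_i$,
\[
\mathfrak w(\varphi_\gamma)=y^{-nb(\gamma)}A_{\mathfrak w,\gamma},
\]
where $A_{\mathfrak w,\gamma}$ is a polynomial of degree at most $Q^{O(1)}T$
and size at most $Q^{O(1)}T\ell$.

By a \emph{Wronskian} of a set of the $\varphi_\gamma$ we mean a determinant
$\det(\mathfrak w_i(\varphi_\gamma))$ formed with such words. It equals
\begin{equation}
\label{wr}
\Delta\prod_\gamma y^{-nb(\gamma)},\qquad\text{where }
\deg\Delta\le Q^{O(1)}T\ \text{ and }\ \sz(\Delta)\le Q^{O(1)}T\ell ,
\end{equation}
the product running over the set. Each $\partial^\kappa$ is a combination, over
the function field, of words of length at most $|\kappa|$. By
Proposition~\ref{wronski}, every linearly independent set of the
$\varphi_\gamma$ therefore has a non-zero Wronskian.

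Let $I$ be the non-empty set of $\gamma$ with $A_\gamma\ne0$. For $\gamma\in I$
the function $\varphi_\gamma$ is non-zero on $V$, by (P4).

\begin{lemma}
\label{nonzero}
The functions $\varphi_\gamma$, for $\gamma\in I$, are linearly independent
over $\Qb$.
\end{lemma}

\begin{proof}
Otherwise take a minimal dependent subset, and two distinct indices $\gamma_1$
and $\gamma_2$ in it. Omit $\gamma_1$, and choose words for which the Wronskian
of the remaining functions is non-zero. Omitting $\gamma_2$ instead, with the
same words, gives a non-zero constant multiple of that Wronskian. Put
$\psi=y^{b(\gamma_1)-b(\gamma_2)}$. By~(\ref{wr}), we have
$\psi^n=\Delta_1/\Delta_2$ on $V$, for polynomials $\Delta_1$ and $\Delta_2$ of
degree at most $Q^{O(1)}T$ that do not vanish identically on $V$.

Suppose that $\psi$ is not constant on $V$. Choose a point of $V$ at which $t'$
gives local coordinates, $\psi$ is regular, $d\psi\ne0$ and
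$\Delta_1\Delta_2\ne0$. Through its projection draw a line in $t'$-space, in a
direction not annihilated by $d\psi$. Let $Y$ be the smooth projective model of
the curve in $V$ that lies over this line and passes through the chosen point.

The map from $Y$ to the line has degree at most $\Pi$. Let $\mathfrak P$ be the
pull-back of the point at infinity. The poles of $t_1,\dots,t_e$ on $Y$ are
bounded by $\mathfrak P$. So are those of the other $t_j$, by the argument for
(P3). Hence $\Delta_1/\Delta_2$ has degree at most $\Pi\,Q^{O(1)}T<n$ on $Y$.
But $\psi$ is not constant on $Y$, so $\psi^n$ has degree at least $n$. This is
a contradiction.

Thus $\psi$ is constant on $V$, and its value is
$\psi(\xi)=\gamma_1/\gamma_2\ne1$. By (P4) and the density of tuples of roots
of unity, $V$ has a point at which $t_1,\dots,t_e$ are roots of unity and no
$y_j$ vanishes. Evaluating $\psi$ there and using (P3) gives
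$h(\gamma_1/\gamma_2)\le Q^{O(1)}\ell$. This contradicts Lemma~\ref{liouville}
and~(\ref{room}).
\end{proof}

\subsection{Lowering the Dimension.}

By Lemma~\ref{nonzero}, the $\varphi_\gamma$ with $\gamma\in I$ have a non-zero
Wronskian. Replacing one of these functions by
$\Phi=\sum\gamma^n\varphi_\gamma$ only multiplies the Wronskian by a non-zero
constant. A word of length at most $m$ lowers the order of vanishing at $\tau$
by at most $m$. So, by Lemma~\ref{vanishing} and~(\ref{room}), the polynomial
$\Delta$ in~(\ref{wr}) defines a non-zero function on $V$ whose order at $\tau$
is at least $T/Q^{O(1)}$.

We next eliminate $t_{e+1},\dots,t_d$. Consider multiplication by $\Delta$ on
the free $\Qb[t']$-module $\mathcal A$. Write its characteristic polynomial as
$X^a\chi(X)$, where $F:=\chi(0)\in\Qb[t']$ is non-zero. By (P2)
and~(\ref{wr}),
\[
\deg F\le Q^{O(1)}T,\qquad h(F)\le Q^{O(1)}T\ell .
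\]
The Cayley--Hamilton theorem gives $\Delta^a\chi(\Delta)=0$ on $V$. Since $V$
is irreducible and $\Delta$ is non-zero on it, $\chi(\Delta)=0$ on $V$. Hence
$\Delta$ divides $F$ in the coordinate ring of $V$. It follows that $F$
vanishes to order at least $T/Q^{O(1)}$ at $\tau'$.

Apply Lemma~\ref{mult} with $N=Q^{O(1)}T$ and $S=Q^{O(1)}$. We get a non-zero
$f\in\Qb[t']$ with $f(\tau')=0$, of degree at most $Q^{O(1)}$ and height at
most $Q^{O(1)}\ell$. Apply a shear to $t'$ so that the degree of $f$ in $t_e$
equals its total degree. The conditions on $f_{e+1},\dots,f_d$ are preserved,
with their sizes increased by $O(Q)$.

The last non-zero derivative of $f$ with respect to $t_e$ is a constant. So
some derivative $\partial^if/\partial t_e^i$, with $i\ge0$, vanishes at $\tau$
while the next one does not. Let $f_e$ be this derivative, scaled to be monic
in $t_e$. It has degree at most $Q^{O(1)}$ and size at most $Q^{O(1)}\ell$.
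Then $f_e,f_{e+1},\dots,f_d$ form a chart of dimension $e-1$ and complexity
$Q^{O(1)}$.

This proves Proposition~\ref{descent}, and with it Theorem~\ref{gcd}. \qed

\section{Extensions and Future Work}
\label{future}

The clustering hypothesis need only hold for some power of the roots, since one
can pass to the subsequences $\langle u_{qn+r}\rangle$. This covers roots whose
ratios are close to roots of unity of small order. Theorem~\ref{gcd} also lets
$h(c)$ grow linearly with $n$. So it applies when $\xi$ is close to a point
$\sigma$ of much smaller height: replace $\xi_j$ by $\xi_j/\sigma_j$ and $c_j$
by $c_j\sigma_j^n$, provided that the new bases are distinct. The proof of
Theorem~\ref{thm-pos} decides strict positivity as well.

The simplicity assumption in Theorem~\ref{thm-pos} cannot be dropped without
new ideas. The order-$6$ sequences used for the hardness result
in~\cite{OW13} have double roots $1$, $\lambda$ and $\overline\lambda$. For
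$\lambda=(a+i)/(a-i)$ with $a$ large, these roots satisfy our angle condition.

The main open question is how far the exponent $1-\eta$ can be lowered. We have
made no attempt to optimise it, and our $\eta$ decreases very rapidly with the
order. For any rational tuple $\xi$, the powers $\xi^q$ show some clustering.
By Fermat's little theorem and a result of Adleman, Pomerance and
Rumely~\cite{APR83}, we have $g(\xi^q)\ge q^{c/\log\log q}$ for infinitely many
$q$, for some $c>0$, while the height of $\xi^q$ grows linearly. On the other
hand, $g(\xi^q)=o(q)$ for multiplicatively independent integers~\cite{BCZ03}.
There is thus a wide gap between the clustering that we need and the clustering
that comes for free. In our proof the loss arises because the number $m$ of
auxiliary polynomials is a power of $R$, whereas only one combination of them
is shown to vanish at $\xi$. Removing that loss is the natural next step
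towards the unrestricted Skolem Problem.

\end{document}
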